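\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Tate spectra and $K$-theory of nilpotent ideals]
{Vanishing Tate spectra and relative $K$-theory of nilpotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Brun says that the relative $K$-theory and the relative
cyclic homology of a nilpotent ideal agree $p$-adically in low
degrees. We give a short proof, valid in the same degrees, in which
neither topological Hochschild homology nor topological cyclic homology
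is filtered. It rests on the fact that the ordinary relative Hochschild
complex agrees in low degrees with a quotient whose Tate spectra vanish
at $p$.
\end{abstract}

\subjclass[2020]{19D55; 19D50, 55P42}
\keywords{$K$-theory, cyclic homology, topological cyclic homology,
Tate spectrum}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of Brun's $p$-adic
analog \cite[theorem 6.1]{Brun} of Goodwillie's rational comparison
\cite{Goodwillie86} between relative $K$-theory and relative cyclic
homology. A prime $p$ is fixed throughout. If $E$ is a functor from
simplicial rings to spectra and $I$ is an ideal in $R$, then $E(R,I)$
stands for the homotopy fibre of $E(R) \to E(R/I)$.

\begin{theo}[Brun]
Let $I$ be an ideal in a simplicial ring $R$ and let $m \ge 2$. Assume
that $I^m=0$ and that both $R$ and $R/I$ are degreewise flat over $\Z$.
For $i < p/(m-1)-1$ there is a natural surjection
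\[
  \pi_i K(R,I)^{\wedge}_p \to \pi_{i-1} HC(R,I)^{\wedge}_p ,
\]
and it is bijective for $i < p/(m-1)-2$.
\end{theo}

McCarthy's theorem \cite{McCarthy} allows one to replace $K$ by $TC$.
From there Brun filters $\THH(R)$ by powers of $I$, shows that the
restriction maps divide the filtration degree by $p$, proves a filtered
norm cofibration sequence, and builds a filtration of $TC$. This method
is developed further by Angeltveit \cite{Angeltveit}, and Hu \cite{Hu}
studies the multiplicative properties of the resulting isomorphism. The
argument can be rephrased in the language of Nikolaus and Scholze
\cite{NS} by means of the filtered cyclotomic spectra of \cite{AMMN},
but one must then still construct a filtered cyclotomic structure on
$\THH$.

Here that step is removed altogether. We filter only the cyclic abelian
group $[k] \mapsto R^{\otimes (k+1)}$, and we let $Q$ be the subquotient
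in filtration degrees $1,\dots,p-1$. Because these degrees are prime to
$p$, the Tate spectra of $Q$ vanish at $p$. For such a $Q$, \emph{any}
highly connected $S^1$-map $\THH(R,I) \to Q$ identifies $TC(R,I)$ with
$\Sigma Q_{hS^1}$ in low degrees, and no compatibility with the
restriction maps has to be checked. Apart from generalities on circle
actions we use three results: McCarthy's theorem, the norm cofibration
sequence for unfiltered $\THH$, and Serre's theorem on the first
$p$-torsion in the stable stems. The first two are also needed in
\cite{Brun}. The third takes the place of the Pirashvili--Waldhausen
spectral sequence and the information on $\THH(\Z)$ used there.

The ingredients have precedents. That the positive filtration quotients
of the Hochschild complex have no rational periodic homology is the key
step in Goodwillie's proof of nilinvariance \cite{Goodwillie85}. Dundas
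and Kittang \cite[section 2]{DK} reprove this using retracts of free
cyclic objects, and lemma \ref{graded} is a variant of their argument.
The vanishing of Tate spectra in weights prime to $p$ is familiar from
computations for truncated polynomial algebras, see \cite{HM,Speirs}.
Closest in spirit is \cite[section 2]{AMMN}, where the vanishing of a
different Tate spectrum is used to treat the ideal $(p)$. What I have
not found in the literature is the observation that the algebraic
quotient $Q$ makes the filtered cyclotomic structure unnecessary.

The plan is as follows. In section \ref{hochschild} we construct $Q$. In
section \ref{thh} we compare $\THH$ with Hochschild homology. In section
\ref{tc} we show how a map to $Q$ determines $TC$ in low degrees, and in
section \ref{ktheory} we deduce the theorem.

We end with some terminology. Fibres are homotopy fibres. A map of
spectra is a \emph{$p$-equivalence} if it is an equivalence modulo $p$,
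or equivalently after $p$-completion. We write $E \ge c$ if
$\pi_i(E/p)=0$ for $i<c$. This condition is preserved by extensions, by
homotopy colimits and by smash products with connective spectra. The
fibre of a map between two spectra that are $\ge c$ is $\ge c-1$. If all
maps in a tower $\dots \to E_1 \to E_0 \to *$ have fibres $\ge c$, then
$\holim E_n \ge c$. Indeed, the maps are onto on $\pi_c(-/p)$, so the
relevant $\lim^1$ term vanishes. The same argument for the tower $E/p^n$
shows that $E \ge c$ implies $\pi_i E^{\wedge}_p=0$ for $i<c$.

\section{A quotient of the Hochschild construction}
\label{hochschild}

In this section we approximate relative Hochschild homology by a
spectrum with $S^1$-action whose norm maps are $p$-equivalences.

\subsection{Circle actions}
Let $M$ be a cyclic object in simplicial abelian groups. We write $|M|$
for the realization of the cyclic spectrum $[k] \mapsto HM_k$, where $H$
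denotes the Eilenberg--Mac Lane spectrum. It is a spectrum with
$S^1$-action. Realization takes short exact sequences to cofibration
sequences, and $|M| \ge c$ if $M_k=0$ for $k<c$. Since realization
commutes with products, for a cyclic set $B$ we have
\[
  |M \otimes \Z[B]| \simeq |M| \wedge |B|_+ ,
\]
with the diagonal action on the right.

The Hochschild construction on a simplicial ring $R$ is the cyclic
object $Z(R)$ with $Z_k(R)=R^{\otimes (k+1)}$. Its faces multiply
cyclically adjacent factors, its degeneracies insert $1$, and its cyclic
operator rotates the factors. We put $\HH(R)=|Z(R)|$. As usual we
identify $HC(R)$ with $\HH(R)_{hS^1}$: both are the homotopy colimit of
$Z(R)$ over $\Lambda^{\mathrm{op}}$, see \cite[theorem 6.2.8]{Loday} and
\cite{Hoyois}.

\begin{defn}
A spectrum $Q$ with $S^1$-action is \emph{Tate trivial} if the norm maps
\[
  N \colon Q_{hC_{p^n}} \to Q^{hC_{p^n}} \quad (n \ge 0)
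  \qquad \text{and} \qquad
  N \colon \Sigma Q_{hS^1} \to Q^{hS^1}
\]
are $p$-equivalences.
\end{defn}

The norm maps are natural transformations between exact functors. Hence
Tate triviality is preserved by retracts and extensions, and it is
invariant under equivariant maps that are $p$-equivalences. For a
compact Lie group $G$ the norm map is an equivalence on every induced
spectrum $E \wedge G_+$, see for example \cite[theorem D]{Klein}. If $G$
acts on $E$, then $E \wedge G_+$ with the diagonal action is still
induced, by the shearing isomorphism. The circle is a free
$C_{p^n}$-complex with two equivariant cells. It follows that
$E \wedge S^1_+$ is Tate trivial for every spectrum $E$ with
$S^1$-action.

\subsection{Graded rings}
Let $A=\bigoplus_{a \ge 0} A_a$ be a graded simplicial ring. Then $Z(A)$
is the direct sum of the cyclic subobjects $Z(A;s)$ given by
\[
  Z_k(A;s)=\bigoplus_{a_0+\dots+a_k=s}
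  A_{a_0} \otimes \dots \otimes A_{a_k}.
\]

\begin{lem}\label{graded}
If $p$ does not divide $s$, then $|Z(A;s)|$ is Tate trivial.
\end{lem}

\begin{proof}
Put $M=Z(A;s)$, and let $B$ be the cyclic set with
\[
  B_k=\{(a_0,\dots,a_k) \in \Z^{k+1} \mid a_0+\dots+a_k=s\},
\]
where the faces add cyclically adjacent entries, the degeneracies insert
$0$, and the cyclic operator rotates. Sending
$x \in A_{a_0} \otimes \dots \otimes A_{a_k}$ to
$x \otimes (a_0,\dots,a_k)$ defines a cyclic map $M \to M \otimes \Z[B]$.
It is a section of the map induced by $B \to *$. So $|M|$ is an
equivariant retract of $|M| \wedge |B|_+$.

Forgetting $a_0$ identifies the underlying simplicial set of $B$ with
the nerve of the group $\Z$, so $|B|$ is homotopy equivalent to a
circle. The $S^1$-orbit of the vertex $(s)$ is the loop given by the
$1$-simplex $t_1s_0(s)=(0,s)$, which represents $s \in \Z=\pi_1|B|$.
Thus the orbit map $S^1 \to |B|$ is an equivariant map of degree
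$\pm s$. Since $s$ is prime to $p$, the map
$|M| \wedge S^1_+ \to |M| \wedge |B|_+$ is a $p$-equivalence. Its source
is Tate trivial, and therefore so are its target and the retract $|M|$.
\end{proof}

\subsection{Nilpotent ideals}
Let $R$, $I$ and $m$ be as in the theorem, and put
\[
  c=\lceil p/(m-1) \rceil -1 .
\]
Then $0 \le c \le p-1$, and an integer $k$ satisfies $k<c$ if and only
if $k<p/(m-1)-1$.

\begin{prop}\label{quotient}
There is a natural $S^1$-map $\HH(R,I) \to Q$ whose fibre is $\ge c$ and
whose target is Tate trivial.
\end{prop}

\begin{proof}
In each simplicial degree let $J_a \subseteq R$ consist of the elements
$x$ such that $nx \in I^a$ for some integer $n \ge 1$. These are
simplicial ideals with $J_0=R$ and $J_aJ_b \subseteq J_{a+b}$, and the
graded ring $A=\bigoplus_a J_a/J_{a+1}$ is torsion free. Because $R/I$
and $R$ are torsion free, we have $J_1=I$ and $J_m=0$.

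Let $F^s \subseteq Z(R)$ be the cyclic subobject spanned by the tensors
$x_0 \otimes \dots \otimes x_k$ with $x_j \in J_{a_j}$ and
$a_0+\dots+a_k \ge s$. The evident cyclic surjection
\[
  Z(A;s) \to F^s/F^{s+1}
\]
becomes an isomorphism after tensoring with $\mathbb{Q}$, since in each
simplicial degree the finite filtration of the vector space
$R \otimes \mathbb{Q}$ splits. Its source is torsion free, so it is an
isomorphism. The case $s=0$ gives $Z(R)/F^1=Z(R/I)$, and hence
$\HH(R,I) \simeq |F^1|$.

We let $Q=|F^1/F^p|$. It is a finite extension of the spectra $|Z(A;s)|$
for $1 \le s \le p-1$, so it is Tate trivial by lemma \ref{graded}. The
fibre of $|F^1| \to Q$ is $|F^p|$. If $k<c$, then $(k+1)(m-1)<p$, so
$a_0+\dots+a_k \ge p$ forces some $a_j$ to be at least $m$. Therefore
$F^p_k=0$ for $k<c$, and $|F^p| \ge c$.
\end{proof}

\section{Topological Hochschild homology}
\label{thh}

In this section we prove a well-known estimate for the linearization
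map. As a spectrum with $S^1$-action, $\THH(R)$ is the realization of a
cyclic spectrum whose $k$'th term is the derived smash power
$(HR)^{\wedge (k+1)}$. The natural maps
$(HR)^{\wedge (k+1)} \to H(R^{\otimes (k+1)})$ induce the
$S^1$-equivariant linearization map $\THH(R) \to \HH(R)$. See
\cite[chapter 4]{DGM} or \cite[chapter III]{NS}.

\begin{lem}\label{linear}
If $R$ and $R/I$ are degreewise flat over $\Z$, then the fibre of
$\THH(R,I) \to \HH(R,I)$ is $\ge 2p-3$.
\end{lem}

\begin{proof}
By Serre \cite{Serre}, the stable stem $\pi_i\mathbb{S}$ is finite of
order prime to $p$ for $0<i<2p-3$. So the cofibre $H\Z/\mathbb{S}$ of
the unit is $\ge 2p-2$. Let $U$ and $V$ be connective $H\Z$-modules. The
unit gives a section of the action map $H\Z \wedge V \to V$, whose fibre
is therefore equivalent as a spectrum to
$(H\Z/\mathbb{S}) \wedge V \ge 2p-2$. Applying $U \wedge_{H\Z} -$ to the
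action map, we find that $U \wedge V \to U \wedge_{H\Z} V$ has fibre
$\ge 2p-2$.

By flatness
$HR \wedge_{H\Z} H(R^{\otimes k}) \simeq H(R^{\otimes (k+1)})$. Induction
on $k$ now shows that $(HR)^{\wedge (k+1)} \to H(R^{\otimes (k+1)})$ has
fibre $\ge 2p-2$, and after realization so does $\THH(R) \to \HH(R)$.
The same holds for $R/I$. Passing to the relative terms lowers the bound
by at most one.
\end{proof}

\section{Topological cyclic homology}
\label{tc}

In this section $I$ is an arbitrary ideal in a simplicial ring $R$, and
$X$ denotes $\THH(R,I)$.

\subsection{Fixed points}
We recall the definition of $TC$ at the prime $p$ from \cite{BHM,HM}.
All the structure is natural in the ring, so it passes to relative
terms. There are fixed point spectra $X^{C_{p^n}}$ and commuting maps
\[
  r,f \colon X^{C_{p^n}} \to X^{C_{p^{n-1}}},
\]
where $r$ is the restriction map and $f$ is the inclusion of fixed
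points. The maps $f$ induce an endomorphism $f$ of
$TR=\holim_r X^{C_{p^n}}$, and $TC(R,I)$ is the fibre of
$1-f \colon TR \to TR$. We also write $f$ for the inclusions of homotopy
fixed points, so that the canonical maps
$\Gamma \colon X^{C_{p^n}} \to X^{hC_{p^n}}$ commute with $f$.

The only further fact we need is the norm cofibration sequence
\cite[theorem 2.2 and section 4]{HM}, see also
\cite[section II.4]{NS}. It is a natural cofibration sequence
\begin{equation}\label{normseq}
  X_{hC_{p^n}} \xrightarrow{\ \nu\ } X^{C_{p^n}}
  \xrightarrow{\ r\ } X^{C_{p^{n-1}}}
\end{equation}
in which $\Gamma\nu$ is the norm map $N$. For $n=0$ the last term is to
be read as a point.

\subsection{Maps to Tate trivial spectra}
In the next statement $Q$ is merely a spectrum with $S^1$-action.

\begin{prop}\label{compare}
Let $q \colon X \to Q$ be an $S^1$-map to a Tate trivial spectrum, and
suppose that its fibre $Y$ is $\ge c$ for some integer $c$. Then $q$
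induces a map
\[
  TC(R,I)^{\wedge}_p \to (\Sigma Q_{hS^1})^{\wedge}_p
\]
with fibre $\ge c-1$.
\end{prop}

\begin{proof}
Put $P_n=\prod_{0 \le k \le n} Q^{hC_{p^k}}$, and let
$g_n \colon X^{C_{p^n}} \to P_n$ be the map with $k$'th component
$q\,\Gamma\, r^{n-k}$. By \eqref{normseq} we have a map of cofibration
sequences
\[
\begin{CD}
  X_{hC_{p^n}} @>{\nu}>> X^{C_{p^n}} @>{r}>> X^{C_{p^{n-1}}} \\
  @V{q\Gamma\nu}VV @VV{g_n}V @VV{g_{n-1}}V \\
  Q^{hC_{p^n}} @>>> P_n @>{\mathrm{pr}}>> P_{n-1}.
\end{CD}
\]
Since $\Gamma\nu=N$ and the norm is natural, the left vertical map is
the composite
\[
  X_{hC_{p^n}} \xrightarrow{\ q\ } Q_{hC_{p^n}}
  \xrightarrow{\ N\ } Q^{hC_{p^n}} .
\]
The first map has fibre $Y_{hC_{p^n}} \ge c$ and the second is a
$p$-equivalence. So if $W_n$ denotes the fibre of $g_n$, then every map
in the tower $\dots \to W_1 \to W_0 \to *$ has fibre $\ge c$. In the
homotopy limit we obtain a map
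\[
  g \colon TR \to P=\prod_{k \ge 0} Q^{hC_{p^k}}
\]
with fibre $W=\holim W_n \ge c$.

Let $f$ act on $P$ by $(y_k)_{k} \mapsto (fy_{k+1})_{k}$. The fibre of
$1-f$ on $P$ is $\holim_f Q^{hC_{p^k}}$. As $q$, $\Gamma$ and $r$
commute with $f$, so does $g$. Taking fibres of $1-f$ gives a map
\[
  TC(R,I) \to \holim_f Q^{hC_{p^k}} .
\]
Its fibre is the fibre of a self-map of $W$, and hence it is $\ge c-1$.

It remains to see that both maps in
\[
  \Sigma Q_{hS^1} \xrightarrow{\ N\ } Q^{hS^1} \to
  \holim_f Q^{hC_{p^k}}
\]
are $p$-equivalences. For the first this is part of the hypothesis. The
second is obtained by applying $\operatorname{Map}(-,Q)^{hS^1}$ to
$T_+ \to S^0$, where $T$ is the telescope of the projections
$S^1/C_{p^k} \to S^1/C_{p^{k+1}}$. These have degree $p$, so $T$ has the
mod $p$ homology of a point and $T_+ \to S^0$ is stably a
$p$-equivalence.
\end{proof}

\begin{remark}
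In the language of \cite{NS} the proposition has the following
explanation. After $p$-completion $Q^{tC_p}$ vanishes, so $Q$ has a
unique cyclotomic structure and every $S^1$-map $X \to Q$ is cyclotomic.
For $Q$ bounded below, the proposition then amounts to two known facts:
$TC(Q) \simeq \Sigma Q_{hS^1}$ after $p$-completion
\cite[section 2.1]{AMMN}, and $TC$ lowers connectivity by at most one
\cite[lemma 2.5 and remark 2.14]{CMM}. The proof above does not rely on
these references.
\end{remark}

\section{Relative $K$-theory}
\label{ktheory}

In this section we put the pieces together to obtain the theorem of the
introduction.

\begin{thm}\label{main}
Let $I$ be an ideal in a simplicial ring $R$ and let $m \ge 2$. Assume
that $I^m=0$ and that both $R$ and $R/I$ are degreewise flat over $\Z$.
For $i < p/(m-1)-1$ there is a natural surjection
$\pi_i K(R,I)^{\wedge}_p \to \pi_{i-1} HC(R,I)^{\wedge}_p$, and it is
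bijective for $i < p/(m-1)-2$.
\end{thm}

As in \cite{Brun}, $K$-theory enters only through the following result.

\begin{thm}[McCarthy \cite{McCarthy}]\label{mccarthy}
Let $R \to S$ be a map of simplicial rings such that
$\pi_0R \to \pi_0S$ is onto with nilpotent kernel. Then the cyclotomic
trace from the fibre of $K(R) \to K(S)$ to the fibre of
$TC(R) \to TC(S)$ is a $p$-equivalence.
\end{thm}

\begin{proof}[Proof of theorem \ref{main}]
Let $c=\lceil p/(m-1) \rceil-1$, and let $\HH(R,I) \to Q$ be the map of
proposition \ref{quotient}. Since $2p-3 \ge p-1 \ge c$, lemma
\ref{linear} shows that the composite
\[
  \THH(R,I) \to \HH(R,I) \to Q
\]
has fibre $\ge c$, so proposition \ref{compare} applies to it. The
kernel of $\pi_0R \to \pi_0(R/I)$ is the image of $\pi_0I$, which is
nilpotent, so theorem \ref{mccarthy} applies as well. We obtain natural
maps
\[
  K(R,I)^{\wedge}_p \simeq TC(R,I)^{\wedge}_p
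  \xrightarrow{\ \alpha\ } (\Sigma Q_{hS^1})^{\wedge}_p
  \xleftarrow{\ \beta\ } \Sigma HC(R,I)^{\wedge}_p ,
\]
where $\beta$ is induced by $\HH(R,I) \to Q$ on homotopy orbits.

The fibre of $\alpha$ is $p$-complete and $\ge c-1$. Hence $\pi_i\alpha$
is onto for $i<c$ and bijective for $i<c-1$. The fibre of $\beta$ is
$p$-complete and $\ge c+1$, so $\pi_i\beta$ is bijective for $i \le c$.
The conditions $i<c$ and $i<c-1$ are equivalent to $i<p/(m-1)-1$ and
$i<p/(m-1)-2$ respectively. Thus $(\pi_i\beta)^{-1} \circ \pi_i\alpha$
is the required homomorphism.
\end{proof}

\end{document}
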